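\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Ds}{\Delta_{sub}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Heat asymptotics on quaternionic contact manifolds]{A short proof of the heat kernel asymptotics for quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Laaroussi states that the second heat invariant of the intrinsic sublaplacian on a quaternionic contact manifold is a universal multiple of the qc scalar curvature. We give a short proof in which no correction term of the sublaplacian has to be computed. Both quantities are linear in the torsion and curvature of the Biquard connection. Once these tensors are averaged over all frames, the first Bianchi identity leaves a single free parameter. The heat expansion itself comes from an elementary parametrix. We also evaluate the universal constant and show that it is positive.
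\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\cH,\langle\cdot,\cdot\rangle)$ be a quaternionic contact (qc) manifold of dimension $4n+3$. These subriemannian manifolds, due to Biquard \cite{Biq}, are quaternionic counterparts of strictly pseudoconvex CR manifolds, and the sphere $\mathbb{S}^{4n+3}$ is the basic compact example. Each of them carries a canonical connection, whose horizontal scalar curvature is denoted by $\kappa$, and a canonical hypoelliptic operator, the intrinsic sublaplacian $\Ds$.

By general results \cite{BA,CHT}, the heat kernel of $\Ds$ satisfies
$$p(t,q,q)=\frac{1}{t^{2n+3}}\big(c_0(q)+c_1(q)t+o(t)\big)\quad\text{as }t\to0.$$
In Riemannian geometry the second coefficient is a multiple of the scalar curvature. Analogous statements were obtained by Beals, Greiner and Stanton \cite{BGS} for CR manifolds and by Barilari \cite{Bar} for contact manifolds of dimension three. For complete qc manifolds, Laaroussi \cite[Theorems 5.7 and 5.10]{La} computed $c_0$ and proved that
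\begin{equation}\label{goal}
c_1=C_n\kappa
\end{equation}
with a constant $C_n$ depending only on $n$.

His proof takes an integral formula for $c_1$ from \cite{CHT}, and parabolic normal coordinates, with the low order terms of a coframe, from Kunkel \cite{Ku}. It then computes the expansions of the frame and of the divergence terms, sorts the resulting integrals by parity, and reduces the surviving contractions to $\kappa$ by identities from \cite{Biq,IMV}. The same route is taken for H-type foliations in \cite{BMLV}. We know of no other proof of \eqref{goal}.

The proof given here needs none of these ingredients. It has three steps.
\begin{enumerate}
\item In ordinary geodesic coordinates, the first correction to the flat sublaplacian is linear in a tensor $w$ made of torsion and curvature at $q$. This is read off from the Jacobi equation (Lemma \ref{operator}).
\item The coefficient $c_1(q)$ is linear in that correction (Proposition \ref{heat}).
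\item Since $c_1(q)$ and $\kappa(q)$ do not depend on a frame, $w$ may be replaced by its average over all frames. All such averages lie on one line (Lemma \ref{line}), so $c_1$ and $\kappa$ are proportional.
\end{enumerate}
The argument also proves that the expansion exists, and it does not use completeness.

Determining heat coefficients by invariance is a classical idea \cite{ABP,BGS}. Laaroussi remarks that it could be applied here but does not carry this out, and Kunkel \cite[Section 4]{Ku} studies qc scalar invariants by listing contractions and applying the curvature identities. Lemma \ref{line} takes the place of such a list. Its middle step is the easy part of Alekseevskii's description of quaternionic K\"ahler curvature tensors \cite{Al}. Our parametrix is a one-point version of the usual heat calculus \cite{BGS,DH,Me}, and it leads to the Duhamel formula for $c_1$ known from \cite{Bar,CHT}. Fixing $C_n$ on the sphere and the final spectral application both follow \cite{La}, although the value we find differs from the one printed there (Remark \ref{value}).

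Section \ref{sr} states the two general facts on heat kernels that we use. Section \ref{qc} recalls the Biquard connection and proves the algebraic lemma, and Section \ref{popp} writes the sublaplacian in a frame. The heat invariants are determined in Section \ref{inv}.

\section{Subriemannian geometry}\label{sr}

A subriemannian manifold consists of a connected manifold $M$, a bracket generating subbundle $\cH\subset TM$ and a smooth inner product $\langle\cdot,\cdot\rangle$ on $\cH$. A smooth positive measure $\mu$ defines the sublaplacian
$$\Delta f=-\operatorname{div}_\mu(\nabla_{\cH}f),\qquad f\in C_c^\infty(M),$$
where $\nabla_\cH$ is the horizontal gradient. We use its Friedrichs extension in $L^2(M,\mu)$, which is the only selfadjoint extension when $M$ is complete \cite{St}. The heat semigroup has the following standard properties.
\begin{itemize}
\item[(H1)] Its kernel $p$ with respect to $\mu$ is smooth on $(0,\infty)\times M\times M$, by H\"ormander's theorem \cite{Ho}.
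\item[(H2)] $\|e^{-t\Delta}f\|_\infty\le\|f\|_\infty$ for $f\in L^2\cap L^\infty$, because the closure of $\int|\nabla_\cH f|^2d\mu$ is a Dirichlet form \cite[Section 1.3]{Da}.
\end{itemize}

\section{Quaternionic contact manifolds}\label{qc}

\begin{defn}
A subriemannian manifold of dimension $4n+3$, $n\ge1$, is a \emph{qc manifold} if $\cH$ has rank $4n$ and is locally the common kernel of $1$-forms $\eta_1,\eta_2,\eta_3$ with
$$d\eta_i(X,Y)=2\langle I_iX,Y\rangle\qquad(X,Y\in\cH),$$
where the endomorphisms $I_i$ of $\cH$ satisfy $I_i^2=I_1I_2I_3=-\Id$. For $n=1$ we also require, as in \cite{La}, local vector fields $V_i$ with $\eta_i(V_j)=\delta_{ij}$ and $d\eta_j(V_i,X)=-d\eta_i(V_j,X)$ for $X\in\cH$.
\end{defn}

By Biquard \cite{Biq}, and Duchemin \cite{Du} for $n=1$, there are a canonical complement $\cV$ of $\cH$ and a canonical connection $\nabla$, with torsion $T$ and curvature $R$, that have the following properties (see also \cite[Section 2]{IMV2}).
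\begin{itemize}
\item[(B1)] $\nabla$ preserves $\cH$, $\cV$, the metric on $\cH$, and the globally defined map $Z\mapsto I_Z:=\sum_i\eta_i(Z)I_i$ from $\cV$ to $\operatorname{End}(\cH)$.
\item[(B2)] $T(X,Y)=-[X,Y]_\cV$ for horizontal $X,Y$.
\item[(B3)] For $Z\in\cV$, the map $T(Z,\cdot)$ sends $\cH$ to $\cH$, and this endomorphism is orthogonal to $\fsp(n)\oplus\fsp(1)$.
\end{itemize}
The \emph{qc scalar curvature} is
$$\kappa=\sum_{\alpha,\beta=1}^{4n}\langle R(X_\alpha,X_\beta)X_\beta,X_\alpha\rangle,$$
where $(X_\alpha)$ is an orthonormal basis of $\cH$. The unit sphere $\mathbb{S}^{4n+3}$, with the horizontal distribution of the quaternionic Hopf fibration, has $\kappa=16n(n+2)$ \cite{IMV}.

Our model for the tangent space is $E=H\oplus V$, where $V=\R^3$ and $H=\R^{4n}$ carries its standard quaternionic structure $I_1,I_2,I_3$. Put $I_v=\sum v_iI_i$ for $v\in V$. The compact group $K=Sp(n)Sp(1)\subset SO(H)$ acts on $V$ by $I_{gv}=gI_vg^{-1}$. Its Lie algebra is $\fk=\fsp(n)\oplus\fsp(1)$, where $\fsp(1)=\{I_v:v\in V\}$.

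By a \emph{frame} at $q$ we mean a linear isomorphism $F:E\to T_qM$ that maps $H$ isometrically onto $\cH_q$, maps $V$ onto $\cV_q$, and satisfies $F(I_vx)=I_{Fv}Fx$. The frames form a principal $K$-bundle. By (B1) it is preserved by parallel transport, so $R$ takes values in $\fk$. By (B2), the torsion on $\cH\times\cH$ is given in every frame by the same equivariant surjection
$$T_0:\Lambda^2H\to V,\qquad T_0(x,y)=2\big(\langle I_ix,y\rangle\big)_{i=1,2,3}.$$
We extend $T_0$ to $E\times E$ by ignoring the $V$-components of its arguments.

Reading $T$ and $R$ in a frame $F$, define $w(F)=(S,U,\rho)$ by
$$S(v)x=T(v,x),\qquad U(v,v')=T(v,v')_V,\qquad\rho(x,y)=R(x,y)$$
for $x,y\in H$ and $v,v'\in V$. These are linear maps
\begin{equation}\label{types}
S:V\to\fk^\perp\subset\operatorname{End}(H),\qquad U:\Lambda^2V\to V,\qquad\rho:\Lambda^2H\to\fk.
\end{equation}
Every linear connection satisfies the first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN}
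$$\sum_{\rm cyc}R(X,Y)Z=\sum_{\rm cyc}\big(T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big).$$
Apply it to three horizontal vectors. Then apply it to two horizontal vectors and a vertical one, and take the vertical part. In both cases the terms with $\nabla T$ vanish, because $T|_{\cH\times\cH}$ is parallel and $T(\cV,\cH)_\cV=0$. This gives
\begin{align}
\sum_{\rm cyc}\rho(x,y)y'&=\sum_{\rm cyc}S(T_0(x,y))y',\label{b1}\\
\rho(x,y)v&=U(T_0(x,y),v)+T_0(S(v)x,y)+T_0(x,S(v)y)\label{b2}
\end{align}
for $x,y,y'\in H$ and $v\in V$.

Let $W$ be the vector space of all triples \eqref{types} that satisfy \eqref{b1} and \eqref{b2}. It is a representation of $K$ depending only on $n$, and $w(Fg)=g^{-1}w(F)$ for $g\in K$.

\begin{lem}\label{line}
The space $W^K$ of $K$-invariant elements of $W$ has dimension at most one.
\end{lem}

\begin{proof}
Let $(S,U,\rho)\in W^K$. As $Sp(n)$ acts trivially on $V$, each $S(v)$ lies in the commutant of $Sp(n)$ on $H$, which is $\R\,\Id\oplus\fsp(1)$. Since $S(v)\perp\fsp(1)$, we have $S(v)=\lambda(v)\Id$. The linear form $\lambda$ is invariant under all rotations of $V$, so $S=0$.

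By \eqref{b1}, $\rho$ now has the symmetries of a Riemannian curvature tensor on $H$. It is thus a symmetric endomorphism of $\Lambda^2H\cong\mathfrak{so}(H)$. Its image lies in $\fk$, so it vanishes on the orthogonal complement of $\fk$. Its eigenspaces in $\fk$ are $K$-invariant and hence are ideals. Therefore $\rho$ acts by a scalar on each of the two simple ideals $\fsp(n)$ and $\fsp(1)$.

It remains to show that the triple is zero if the scalar on $\fsp(n)$ is zero. In that case $\rho(x,y)=c\sum_i\langle I_ix,y\rangle I_i$ for some $c\in\R$. For a unit vector $x$, \eqref{b1} gives
$$0=\rho(x,I_1x)I_2x+\rho(I_1x,I_2x)x+\rho(I_2x,x)I_1x=3c\,I_3x.$$
Hence $\rho=0$. Since $T_0$ is surjective, \eqref{b2} gives $U=0$.
\end{proof}

\section{Popp measure and intrinsic sublaplacian}\label{popp}

Let $\sigma$ be the volume measure of the Riemannian metric for which all frames are isometries. The formula of Barilari and Rizzi \cite{BR} expresses the Popp measure as $\cP=(\det B)^{-1/2}\sigma$, where
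$$B_{ij}=\sum_{\alpha,\beta}\eta_i([X_\alpha,X_\beta])\,\eta_j([X_\alpha,X_\beta])=4\sum_\alpha\langle I_iX_\alpha,I_jX_\alpha\rangle=16n\,\delta_{ij}.$$
Thus $\cP=(16n)^{-3/2}\sigma$. The \emph{intrinsic sublaplacian} $\Ds$ and its heat kernel $p$ are those of Section \ref{sr} with $\mu=\cP$.

Take local coordinates $\xi\in E$ and a smooth field of frames $F_\xi$. Let $A(\xi)\in GL(E)$ be the matrix whose $a$-th column is $F_\xi^{-1}\partial_a$. Then $d\sigma=|\det A|\,d\xi$, and the first $4n$ columns of $A^{-1}$ form an orthonormal basis of $\cH$. Consequently $\Ds=\Delta[A]$, where
\begin{equation}\label{DA}
\Delta[A]f:=-\frac1{\det A}\sum_{a,b=1}^{4n+3}\sum_{\alpha=1}^{4n}\partial_a\Big(\det A\,(A^{-1})_{a\alpha}(A^{-1})_{b\alpha}\,\partial_bf\Big).
\end{equation}
In particular, the coefficients of $\Delta[A]$ are fixed smooth functions of $A$ and its first derivatives.

\section{First and second heat invariants}\label{inv}

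Write $\xi=(x,z)\in H\oplus V$, and put $\delta_\epsilon(x,z)=(\epsilon x,\epsilon^2z)$ and $Q=4n+6$. We give $x_\alpha$, $z_i$, $\partial_{x_\alpha}$, $\partial_{z_i}$ the weights $1$, $2$, $-1$, $-2$. The \emph{weight} of a monomial operator $\xi^\mu\partial^\nu$ is the sum of the weights of its factors.

The product $\xi\cdot\zeta=\xi+\zeta-\frac12T_0(\xi,\zeta)$ makes $E$ the quaternionic Heisenberg group. Lebesgue measure is bi-invariant, the maps $\delta_\epsilon$ are automorphisms, and the vector fields
$$\widetilde X_\alpha=\partial_{x_\alpha}-\sum_i(I_ix)_\alpha\,\partial_{z_i}$$
are left-invariant.

\subsection{Geodesic coordinates}
Fix a frame $F$ at $q$. We use the coordinates $\xi\mapsto\exp_q(F\xi)$ on a small ball in $E$, where $\exp$ is the usual exponential map of $\nabla$. Let $F_\xi$ be the parallel transport of $F$ along the radial geodesic. Then $A(0)=\Id$. Expand the coefficients of $\Ds$ in Taylor series at $0$, and let $L_k$ be the sum of the terms of weight $k-2$.

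\begin{lem}\label{operator}
We have $L_k=0$ for $k<0$, $L_0=-\sum_\alpha\widetilde X_\alpha^2$ and $L_1=0$. The operator $L_2$ is the image of $w(F)$ under a linear map on $W$ that depends only on $n$.
\end{lem}

\begin{proof}
Put $A^\epsilon(\xi)=\delta_\epsilon^{-1}A(\delta_\epsilon\xi)\delta_\epsilon$. By \eqref{DA} we have $\Delta[A^\epsilon](f\circ\delta_\epsilon)=\epsilon^2(\Ds f)\circ\delta_\epsilon$. Hence $L_k$ is the coefficient of $\epsilon^k$ in the expansion of $\Delta[A^\epsilon]$ as $\epsilon\to0$.

Consider the geodesics $\gamma(s,r)=\exp_q(sF(\xi+r\zeta))$. Let $J(s),Y(s)\in E$ represent $\partial_r\gamma$ and $\nabla_r\partial_s\gamma$ at $r=0$ in the parallel frame $F_{s\xi}$. Then $A(\xi)\zeta=J(1)$, and the definitions of torsion and curvature give the Jacobi equation
\begin{equation}\label{jacobi}
J'=Y+T_{s\xi}(\xi,J),\qquad Y'=R_{s\xi}(\xi,J)\xi,\qquad J(0)=0,\quad Y(0)=\zeta.
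\end{equation}
Here $T_\xi$ and $R_\xi$ denote the tensors read in $F_\xi$. Substitute $\delta_\epsilon\xi$, $\delta_\epsilon\zeta$, $\delta_\epsilon J$, $\delta_\epsilon Y$ for $\xi$, $\zeta$, $J$, $Y$, and note that $\fk$ commutes with $\delta_\epsilon$. We see that $A^\epsilon(\xi)\zeta$ is obtained from the same system, with $T_{s\xi}$ and $R_{s\xi}$ replaced by
$$T^\epsilon=\delta_\epsilon^{-1}T_{s\delta_\epsilon\xi}(\delta_\epsilon\,\cdot,\delta_\epsilon\,\cdot),\qquad R^\epsilon=R_{s\delta_\epsilon\xi}(\delta_\epsilon\,\cdot,\delta_\epsilon\,\cdot).$$

Each block of the torsion is multiplied by a power of $\epsilon$. The block $H\times H\to V$ has the factor $1$ and equals $T_0$ everywhere. The blocks $H\times H\to H$ and $V\times H\to V$ have the factor $\epsilon$, and they vanish identically by (B2) and (B3). The blocks $S$ and $U$ have the factor $\epsilon^2$, and $V\times V\to H$ has the factor $\epsilon^3$. In the curvature, $\rho$ has the factor $\epsilon^2$ and the other blocks have higher powers. So $T^\epsilon$ and $R^\epsilon$ are smooth up to $\epsilon=0$, and
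$$T^\epsilon=T_0+\epsilon^2T_2+O(\epsilon^3),\qquad R^\epsilon=\epsilon^2R_2+O(\epsilon^3),$$
where $T_2$ consists of the blocks $S,U$ of $w(F)$, and $R_2$ of its block $\rho$.

The solution of the linear system is therefore smooth in $(\epsilon,\xi)$ up to $\epsilon=0$. At $\epsilon=0$ it is $Y_0=\zeta$, $J_0=s\zeta+\frac{s^2}2T_0(\xi,\zeta)$. The coefficient of $\epsilon$ solves a homogeneous system with zero initial data, so it vanishes. The coefficient of $\epsilon^2$ solves
$$J_2'=Y_2+T_0(\xi,J_2)+T_2(\xi,J_0),\qquad Y_2'=R_2(\xi,J_0)\xi$$
with zero initial data, so it is a universal linear function of $w(F)$. Thus
$$A^\epsilon=A_0+\epsilon^2A_2+O(\epsilon^3),\qquad A_0(\xi)=\Id+\tfrac12T_0(\xi,\cdot),$$
together with all $\xi$-derivatives, and $A_2$ is universal and linear in $w(F)$.

Since $\det A_0=1$ and $A_0^{-1}=\Id-\frac12T_0(\xi,\cdot)$, we have $\Delta[A_0]=-\sum\widetilde X_\alpha^2$. By the chain rule, $\Delta[A^\epsilon]=\Delta[A_0]+\epsilon^2L_2+O(\epsilon^3)$, where $L_2$ is the derivative of $\Delta[\,\cdot\,]$ at $A_0$ in the direction $A_2$. This is linear in $A_2$.
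\end{proof}

\subsection{First heat invariant}
After Fourier transformation in $z$, the operator $L_0$ acts on functions radial in $x$ as $-\sum\partial_{x_\alpha}^2+|\tau|^2|x|^2$. Mehler's formula therefore gives its heat kernel with pole at $0$ (cf.\ \cite{BGG}):
\begin{equation}\label{mehler}
h_t(x,z)=\frac1{(2\pi)^3}\int_{\R^3}\Big(\frac{|\tau|}{2\pi\sinh(2t|\tau|)}\Big)^{2n}e^{i\langle\tau,z\rangle-\frac12|\tau|\coth(2t|\tau|)|x|^2}\,d\tau.
\end{equation}
The function $h_1$ is a partial Fourier transform of a Schwartz function of $(x,\tau)$, so it is a Schwartz function. We have $\int h_t=1$ and $e^{-tL_0}f=f*h_t$, where
\begin{equation}\label{conv}
(f*g)(\xi)=\int_Ef(\zeta)\,g(\zeta^{-1}\cdot\xi)\,d\zeta=\int_Eg(\zeta)\,f(\xi\cdot\zeta^{-1})\,d\zeta.
\end{equation}

Let $\cS_j$ be the space of functions on $(0,\infty)\times E$ of the form
$$f_t(\xi)=t^{(j-Q)/2}f_1(\delta_{1/\sqrt t}\,\xi),\qquad f_1\text{ a Schwartz function}.$$
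Then $h\in\cS_0$, and a monomial operator of weight $l$ maps $\cS_j$ to $\cS_{j+l}$. For $f\in\cS_j$, $0<t\le1$ and every $m$,
\begin{equation}\label{bounds}
\|f_t\|_\infty=O(t^{(j-Q)/2}),\qquad\int_E(1+|\xi|)^m|f_t|\,d\xi=O(t^{j/2}).
\end{equation}
Outside any neighborhood of $0$, the function $f_t$ and its derivatives tend to zero uniformly as $t\to0$.

\begin{lem}\label{solve}
Let $f\in\cS_j$ with $j\ge0$. Then $(Gf)_t:=\int_0^tf_s*h_{t-s}\,ds$ belongs to $\cS_{j+2}$, and $(\partial_t+L_0)Gf=f$.
\end{lem}

\begin{proof}
The group law is polynomial. By \eqref{conv}, each Schwartz seminorm of a convolution is thus controlled by a Schwartz seminorm of either factor times a moment $\int(1+|\xi|)^m|\cdot|\,d\xi$ of the other. For $f_s*h_{1-s}$, take the moment of $f_s$ if $s\le\frac12$, and that of $h_{1-s}$ if $s\ge\frac12$. By \eqref{bounds}, $f_s*h_{1-s}$ stays bounded in the Schwartz space for $0<s<1$. Hence $(Gf)_1$ is a Schwartz function, and a change of variables by dilations gives $Gf\in\cS_{j+2}$. The equation holds in the sense of distributions by Duhamel's principle, and then pointwise because $Gf$ is smooth.
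\end{proof}

\begin{prop}\label{heat}
As $t\to0$, locally uniformly in $q$,
$$p(t,q,q)=\frac{(16n)^{3/2}}{t^{Q/2}}\Big(h_1(0)-t\,(GL_2h)_1(0)+O(t^{3/2})\Big).$$
\end{prop}

\begin{proof}
Define $u^j\in\cS_j$ by
$$u^0=h,\qquad u^1=0,\qquad u^j=-G\sum_{k=2}^jL_ku^{j-k}\quad(j\ge2).$$
By Lemmas \ref{operator} and \ref{solve},
\begin{equation}\label{transport}
\partial_tu^j+\sum_{k=0}^jL_ku^{j-k}=0\qquad(j\ge0).
\end{equation}
Let $N=Q+1$, and let $\chi$ be a smooth function with compact support in the chart and equal to $1$ near $0$. Set $\varphi_t=\chi\sum_{j=0}^Nu^j_t\in C_c^\infty(M)$.

We claim that $r_t=(\partial_t+\Ds)\varphi_t$ is bounded uniformly for $0<t\le1$. The terms containing derivatives of $\chi$ are supported away from $0$, so they are bounded. By Taylor's formula, $\Ds-\sum_{k=0}^NL_k$ is a finite sum of monomial operators of weight at least $Q$, multiplied by smooth functions. Its contribution is bounded by \eqref{bounds}. Finally, by \eqref{transport}, only the terms $L_ku^j$ with $j+k>N$ survive in $(\partial_t+\sum_{k=0}^NL_k)\sum_{j=0}^Nu^j$. They lie in $\cS_{j+k-2}$ with $j+k-2\ge Q$, so they are bounded too. Thus $|r_t|\le C$.

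For $0<s<t\le1$, Duhamel's formula on $M$ and (H2) give
$$\big\|\varphi_t-e^{-(t-s)\Ds}\varphi_s\big\|_\infty=\Big\|\int_s^te^{-(t-\tau)\Ds}r_\tau\,d\tau\Big\|_\infty\le Ct.$$
Evaluate at $q$ and let $s\to0$. The functions $h_s$ form an approximate identity, and $\|u^j_s\|_{L^1}\to0$ for $j\ge1$. By (H1) and $A(0)=\Id$,
$$\big(e^{-(t-s)\Ds}\varphi_s\big)(q)=\int_Mp(t-s,q,\cdot)\,\varphi_s\,d\cP\longrightarrow(16n)^{-3/2}p(t,q,q).$$
Therefore
$$\Big|(16n)^{-3/2}p(t,q,q)-\sum_{j=0}^Nt^{(j-Q)/2}u^j_1(0)\Big|\le Ct,$$
which yields the expansion. The matrix $A$ depends smoothly on $F$, and each $L_k$ and $u^j$ varies continuously with $F$ in a fixed finite-dimensional space. Hence the bounds are locally uniform in $q$.
\end{proof}

Evaluating \eqref{mehler} at the origin, we obtain the first coefficient.

\begin{thm}[{\cite[Theorem 5.7]{La}}]\label{first}
At every point of a qc manifold of dimension $4n+3$,
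$$c_0=\frac{(16n)^{3/2}}{(4\pi)^{2n+3}}\int_{\R^3}\Big(\frac{|\tau|}{\sinh|\tau|}\Big)^{2n}d\tau.$$
\end{thm}

\subsection{Second heat invariant}
We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 5.10]{La}} for complete $M$]\label{main}
For each $n\ge1$ there is a constant $C_n$ such that every qc manifold $M$ of dimension $4n+3$ satisfies
$$p(t,q,q)=\frac1{t^{2n+3}}\big(c_0+C_n\kappa(q)\,t+O(t^{3/2})\big)\quad\text{as }t\to0,$$
locally uniformly in $q\in M$.
\end{thm}

\begin{proof}
By Lemma \ref{operator}, Proposition \ref{heat} and the definition of $\kappa$, there are linear forms $\ell,\ell'$ on $W$, depending only on $n$, such that
$$c_1(q)=\ell(w(F)),\qquad\kappa(q)=\ell'(w(F))$$
for every frame $F$ at $q$. The left-hand sides do not depend on $F$. So both equations remain true when $w(F)$ is replaced by its average with respect to normalized Haar measure,
$$\overline w(q)=\int_Kw(Fg)\,dg\in W^K.$$
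Fix a point $o\in\mathbb{S}^{4n+3}$. Since $\kappa(o)\ne0$, the vector $\overline w(o)$ is nonzero, and by Lemma \ref{line} it spans $W^K$. Hence $\overline w(q)=\lambda\overline w(o)$ for some $\lambda\in\R$. It follows that $c_1(q)=\lambda c_1(o)$ and $\kappa(q)=\lambda\kappa(o)$. The theorem holds with $C_n=c_1(o)/\kappa(o)$.
\end{proof}

As a complement we evaluate the constant. Put
$$m_k=\int_0^\infty y^k\Big(\frac y{\sinh y}\Big)^{2n}dy,$$
so that $c_0=(16n)^{3/2}(4\pi)^{-2n-2}m_2$.

\begin{prop}\label{constant}
We have
$$C_n=\frac{(16n)^{3/2}}{16n(n+2)(4\pi)^{2n+2}}\big(4n(n+1)m_2-(2n+1)m_0\big)>0.$$
\end{prop}

\begin{proof}
We use the decomposition of $L^2(\mathbb{S}^{4n+3})$ into quaternionic spherical harmonics \cite{ACMM}. After a shift of indices, its summands are labelled by integers $a>b\ge n$. The operator $\Ds$ acts on the summand $(a,b)$ by $4ab-4n(n+1)$, and this summand has dimension
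$$\frac{(a-b)^2(a+b)}{2n(2n+1)}\,d_ad_b,\qquad d_a=\binom{a+n-1}{2n-1}.$$
Let $\Phi(u)=\sum_{a\ge n}d_ae^{-au}=(2\sinh\frac u2)^{-2n}$. Since $(a-b)^2(a+b)=a^2(a-b)+b^2(b-a)$,
\begin{align*}
2n(2n+1)e^{-4n(n+1)t}\tr e^{-t\Ds}&=\sum_{a,b\ge n}a^2(a-b)\,d_ad_b\,e^{-4abt}\\
&=-\sum_{b\ge n}d_b\big(\Phi'''(4bt)+b\,\Phi''(4bt)\big).
\end{align*}
The function $u^{2n}\Phi(u)$ is even, analytic and equal to $1$ at $0$, and the derivatives of $\Phi$ decay exponentially. So replacing $\Phi$ by $u^{-2n}$ changes $\Phi''$ and $\Phi'''$ by $O(u^{-2n-3/2})$ on all of $(0,\infty)$. As $d_b=O(b^{2n-1})$, these errors sum to $O(t^{-2n-3/2})$. Moreover, for $k\ge0$,
$$\sum_{b\ge n}\frac{d_b}{b^{2n+k+1}}=\frac1{(2n+k)!}\int_0^\infty u^{2n+k}\Phi(u)\,du=\frac{2^{k+1}m_k}{(2n+k)!}.$$
Using this for $k=2$ and $k=0$, we find
\begin{equation}\label{trace}
\tr e^{-t\Ds}=\frac{8\,e^{4n(n+1)t}}{(2n+1)!\,(4t)^{2n+3}}\big(m_2-(2n+1)m_0\,t+O(t^{3/2})\big).
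\end{equation}
The sphere is homogeneous, so $c_1(o)/c_0=4n(n+1)-(2n+1)m_0/m_2$. Together with $\kappa(o)=16n(n+2)$ this gives the formula. Positivity follows from an integration by parts:
\begin{equation}\label{parts}
m_0=2n\int_0^\infty(y\coth y-1)\Big(\frac y{\sinh y}\Big)^{2n}dy\le\frac{2n}3m_2,
\end{equation}
where we used $y\coth y-1\le y^2/3$.
\end{proof}

\begin{rem}\label{value}
For $n=1$ we get $c_0=1/120$ and $C_1=(8-15/\pi^2)/5760$. For every $n$, the leading coefficient in \eqref{trace} equals $c_0\cP(\mathbb{S}^{4n+3})$, as it must. The arXiv version of \cite{La} gives, after the main theorem, a different expression for $C_n$, based on a formula quoted from \cite{BW}. By the equality in \eqref{parts}, that expression has $(2n+1)^2m_2+(2n+1)m_0$ in place of our bracket, and it omits the factor $(16n)^{3/2}$ coming from the Popp measure. The statement of \cite[Theorem 5.10]{La} does not specify the constant and is unaffected.
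\end{rem}

Finally we recover the application in \cite{La}. A qc manifold is \emph{qc-Einstein} if $T(\cV,\cH)=0$. In that case $\kappa$ is constant, by \cite[Theorem 4.9]{IMV} for $n\ge2$ and by \cite[Theorem 1.1]{IMV2} for $n=1$.

\begin{cor}
On a compact qc manifold, the spectrum of $\Ds$ determines the dimension, the Popp volume and $\int_M\kappa\,d\cP$. Among compact qc-Einstein manifolds it also determines $\kappa$.
\end{cor}

\begin{proof}
Integrating the expansion of Theorem \ref{main} over $M$ gives
$$\tr e^{-t\Ds}=\frac1{t^{2n+3}}\Big(c_0\cP(M)+C_nt\int_M\kappa\,d\cP+O(t^{3/2})\Big),$$
and both $c_0$ and $C_n$ are positive constants depending only on $n$.
\end{proof}

\end{document}
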